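# Anomalous dissipation in two linear shell models: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattingly, Suidan and Vanden-Eijnden solved two formally conservative infinite chains, and showed that they dissipate energy and reach steady states under forcing. We give a simpler proof. For the first chain, the solution formula follows from a triangular linear system, and energy conservation from a geometric series. For the second, one smooth integral kernel shows that every eigenvector is a moment sequence, which gives the $1/n$ law directly.

## 1. Results

Consider the real system
$$\dot a=Aa,\qquad (Aa)_n=c_{n-1}a_{n-1}-c_na_{n+1}\quad(n\ge1),\tag{1}$$
with $c_n=n$ (the first model) or $c_n=n(n+\frac12)$ (the second). Solutions are understood coordinatewise. Each satisfies
$$\frac12\frac d{dt}\sum_{n\le N}a_n^2=-\Pi_N,\qquad \Pi_N=c_Na_Na_{N+1}.\tag{2}$$
Anomalous dissipation means that the flux $\Pi_N$ has a positive limit as $N\to\infty$.

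We write $\|\cdot\|$ for the $\ell^2$ norm, $\delta_m$ for the unit sequences, and $K$ for constants that may change from line to line.

The following are the main results of Mattingly, Suidan and Vanden-Eijnden [1]. A few statements in the arXiv version of [1], to which we refer throughout, are false as printed. We state them in corrected form and justify the corrections in Section 6.

**Theorem 1 (first model).** Suppose that $G_0(z)=\sum f_nz^{n-1}$ converges near $0$ and continues analytically to a neighbourhood of $(-r,0]$, where $0<r\le1$. Put $t_*=\operatorname{artanh}r\le\infty$.

(i) Exactly one solution on $[0,t_*)$ has $a(0)=f$ and obeys a bound $|a_n(t)|\le KR^n$ on each compact time interval. It is given by
$$G(z,t):=\sum a_n(t)z^{n-1}=\frac{G_0(\sigma_t(z))}{\cosh t-z\sinh t},\qquad \sigma_t(z)=\frac{z-\tanh t}{1-z\tanh t}.\tag{3}$$

(ii) If $f\in\ell^2$, then $\|a(t)\|=\|f\|$ for all $t\ge0$, and each $a_n(t)\to0$ as $t\to\infty$. Finiteness of $\sum n^{2s}a_n^2$ (for $s>0$) and exponential decay in $n$ both persist, locally uniformly in $t$.

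(iii) Let $r=1$. Suppose $G_0$ is analytic near $-1$ in a sector $|\arg(1+z)|<\theta$, and $(1+z)^\alpha G_0(z)\to g$ as $z\to-1$ there. Then, coefficientwise as $t\to\infty$,
$$e^{(1-2\alpha)t}G(z,t)\to2^{1-\alpha}g\,(1-z)^{\alpha-1}(1+z)^{-\alpha}.$$
For $\alpha=0$ this says $e^ta_n(t)\to2g$.

(iv) Let $\zeta=\pm1$, $\alpha>0$ and $B\ne0$. Suppose $G_0$ is analytic in a domain $\{|z|<1+\eta,\ z\ne\zeta,\ |\arg(\zeta z-1)|>\theta\}$ with $\eta>0$ and $0<\theta<\pi/2$, and $G_0(z)\sim B(1-\zeta z)^{-\alpha}$ at $\zeta$. Then
$$a_n(t)\sim Be^{\zeta(1-2\alpha)t}\zeta^{n-1}n^{\alpha-1}/\Gamma(\alpha)\qquad(n\to\infty).$$
Thus $\zeta\Pi_N$ tends to $0$, a positive number, or $\infty$, according as $\alpha<\frac12$, $\alpha=\frac12$, or $\alpha>\frac12$.

For the second model, let $Y$ be the Banach space of sequences $b$ for which $nb_n$ converges, with norm $\sup n|b_n|$. Put
$$Jb(x)=\sum(-1)^{n-1}b_nx^{2n-1}.$$

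**Theorem 2 (second model).** Suppose that $\sum(-1)^nf_n$ converges, and put $H_0=Jf$.

(i) Exactly one solution $b$ on $[0,\infty)$ has $b(0)=f$, is locally bounded in $Y$ for $t>0$, and satisfies $Jb(t)\to H_0$ in $L^2(0,1)$ as $t\downarrow0$. For $|x|<1$,
$$Jb(t)(x)=\mathbb E_x\Big[H_0(X_t)\exp\Big(-\tfrac12\int_0^tX_s^2\,ds\Big)\Big],\tag{4}$$
where $X$ is the diffusion $dX=-X^3dt+\sqrt{(1-X^4)/2}\,dW$ on $[-1,1]$.

(ii) The limit $C(t)=\lim_n nb_n(t)$ is analytic for $t>0$, and $\frac12\frac d{dt}\|b\|^2=-C^2$. If $f\ne0$, then $C$ has finitely many zeros in each $[\varepsilon,\infty)$ with $\varepsilon>0$. The energy is then strictly decreasing on $(0,\infty)$ and tends to $0$ exponentially.

In either model, the *pulse* $p(t)$ is the solution with datum $\delta_1$. Call a datum *transient* if Theorem 1 or 2 gives a global solution tending to $0$ coordinatewise. This includes all data in Theorem 1(ii), those in Theorem 1(iii) with $\alpha<\frac12$, and all data in Theorem 2.

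Adding a forcing $\dot F(t)\delta_1$ from time $-T$ adds the Duhamel term $\int_{-T}^tp(t-s)\,dF(s)$ to the solution. Set
$$I(s)=\int_0^{\pi/2}\sin^{s-1}\theta\,d\theta,\qquad w_n=\tfrac2\pi I(n)I(n+\tfrac12).$$

**Theorem 3 (steady states).** Start from a transient datum at time $-T$ and let $T\to\infty$. The following limits hold coordinatewise.

(i) For $\dot F=1$, the solution tends to $a^*=\int_0^\infty p\,dt$. In the first model $a_n^*=I(n)\sim\sqrt{\pi/(2n)}$. In the second, $a_n^*=w_1w_n\sim w_1/n$.

(ii) For $F=W$, a two-sided Brownian motion, the solution tends almost surely to the stationary centred Gaussian process
$$a^{**}(t)=\int_{-\infty}^tp(t-s)\,dW(s).$$
In the first model its equal-time covariance is $Q_{nm}=1/(n+m-1)$. In the second, $nmQ_{nm}\to\frac12$ as $n,m\to\infty$. In both, $\mathbb E\,\Pi_N=\frac12$ for every $N$, and the law of $a^{**}(0)$ is the unique stationary law carried by transient data.

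### Previous proofs and what is new

The simplest previous proof I know of these results is that of [1]. The companion paper [2] also constructs an invariant measure for a forced chain of this type. The pulse of the first model reappears, with its $\mathfrak{su}(1,1)$ symmetry, in [3].

**First model.** The proof in [1] solves a PDE by characteristics, checks the answer with contour integrals, and appeals to PDE uniqueness. It obtains conservation from Plancherel's theorem and a change of variable on the circle. Here Lemma 4 replaces the PDE argument, and a geometric series gives conservation. Parts (iii) and (iv) are read off from (3) as in [1], and I claim no novelty for them.

**Second model.** This is the longest proof in [1]. It uses Feller's boundary classification, self-adjointness of a singular differential operator, uniform and Lipschitz heat-kernel bounds, and an asymptotic analysis of a recurrence. Steps 1–3 of Section 4 replace these by the spectral theorem for one smooth symmetric kernel and a product bound. They also justify an exchange of limit and sum that [1] leaves unproved. Steps 4–7 prove well-posedness and (4), for which [1] gives only a formal computation.

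**Sharper conclusions.** For the second model, [1] allows different limits of $nb_n$ along odd and even $n$, and obtains decreasing energy only for large $t$. We show that the limits agree and that the energy decreases at all positive times. The closed form $w_1w_n$ and the limit $\frac12$ of $nmQ_{nm}$ are not in [1].

**Borrowed ideas.** The generating functions, the operator $L$ below and the use of Duhamel's formula come from [1]. That the first mode determines the chain is standard in the Lanczos recursion method (see [3]). Commuting integral and differential operators are a classical device of Sawyer [4] and Slepian–Pollak [5]. Absorbing truncations of such chains appear in [6].

We do not treat the side results in §§5.2–5.3 of [1] or the inviscid limits in its §8.

## 2. The first mode determines the solution

Put $[f,g]=\sum(-1)^{n-1}f_ng_n$, and let $[f,g]_N$ be the sum over $n\le N$. Shifting an index gives
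$$[Af,g]_N-[f,Ag]_N=(-1)^Nc_N(f_{N+1}g_N-f_Ng_{N+1}).\tag{5}$$

**Lemma 4.** (a) The map $a\mapsto a_1$ is a bijection from solutions of (1) on an interval to smooth functions on that interval.

(b) Let $p$ be any solution with $p(0)=\delta_1$. For every solution $a$ and time $t$, the sequence $a(t)$ is the only $f$ satisfying
$$a_1^{(j)}(t)=[f,p^{(j)}(0)]\qquad(j=0,1,2,\dots).$$

*Proof.* Solutions are smooth by (1). Reading (1) as the recursion $c_na_{n+1}=c_{n-1}a_{n-1}-\dot a_n$ gives (a).

The vector $p^{(j)}(0)=A^j\delta_1$ has its last nonzero entry, $c_1\cdots c_j$, in position $j+1$. So the system in (b) is triangular and has exactly one solution. By (5), $a_1^{(j)}=[A^ja,\delta_1]=[a,A^j\delta_1]$. ∎

## 3. Proof of Theorem 1

Differentiation shows that
$$p_n(t)=\tanh^{n-1}t\,/\cosh t$$
solves (1) on $\mathbb R$, with $p(0)=\delta_1$.

**(i)** For this $p$, Lemma 4(b) says that in every solution $a(t)$ is determined by
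$$a_1(t+x)=G(-\tanh x,t)/\cosh x,\tag{6}$$
read as an identity of formal Taylor series in $x$. In particular, $a(0)=f$ exactly when $a_1$ has the same Taylor series at $0$ as
$$U(t)=G_0(-\tanh t)/\cosh t.$$

The function $U$ is analytic on $[0,t_*)$. By Lemma 4(a) there is a solution with $a_1=U$. Putting $z=-\tanh x$ in (6) and using the addition formulas gives (3). Cauchy's estimates applied to (3) give the bound $KR^n$.

Conversely, suppose a solution with datum $f$ obeys such a bound on $[0,T]$. Then the right side of (6) is analytic and bounded in a fixed disc, uniformly in $t$. Hence $|a_1^{(j)}|\le Kj!\rho^{-j}$ on $[0,T]$ for some $\rho>0$. So $a_1$ is analytic and equals $U$.

**(ii)** Summing a geometric series gives
$$\langle p(x),p(y)\rangle=1/\cosh(x-y).$$
Every finite combination $\sum\beta_ip(x_i+t)$ is therefore a solution of constant norm, and its coordinates tend to $0$.

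The vectors $p(x)$ span a dense subspace of $\ell^2$, because a vector orthogonal to all of them has a generating function vanishing on $(-1,1)$. Approximate $f$ from this subspace. The corresponding solutions converge in $\ell^2$, uniformly in $t$. Their limit is a solution with the same two properties, and by (i) it is $a$.

Next let $\omega_n=\min(n,N)^{2s}$. Conservation and (2) give
$$\frac d{dt}\sum\omega_na_n^2=2\sum_{n<N}(\omega_{n+1}-\omega_n)\,na_na_{n+1}\le K_s\sum\omega_na_n^2.$$
Apply Gronwall's inequality and let $N\to\infty$. Exponential decay persists because (3) preserves analyticity near the closed unit disc.

**(iii)** Uniformly for $z$ in a small disc about $0$,
$$1+\sigma_t(z)\sim2e^{-2t}\,\frac{1+z}{1-z},\qquad \cosh t-z\sinh t\sim\tfrac12e^t(1-z).$$
If the disc is small enough, $\sigma_t(z)$ eventually lies in the sector. Substitute into (3).

**(iv)** The map $\sigma_t$ preserves the closed unit disc and fixes $\zeta$, with $\sigma_t'(\zeta)=e^{2\zeta t}$. So $G(\zeta z,t)$ is analytic in a domain of the stated shape at $1$, where it equals
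$$Be^{\zeta(1-2\alpha)t}(1-z)^{-\alpha}+o(|1-z|^{-\alpha}).$$
The binomial series gives the main term.

For the remainder, apply Cauchy's formula on the contour of Flajolet and Odlyzko [7]. It consists of an arc $|z-1|=1/n$, two segments $z=1+\rho e^{\pm i\theta'}$ with $\rho\ge1/n$ and $\theta'<\pi/2$, and an arc of a fixed circle of radius greater than $1$. The small arc contributes $o(n^{\alpha-1})$. So do the segments, on which $|z|^{-n}\le e^{-\kappa n\rho}$ for some $\kappa>0$. The large arc contributes an exponentially small amount. ∎

## 4. Proof of Theorem 2

The function $I$ is decreasing and satisfies Wallis's identity $sI(s)I(s+1)=\pi/2$. Hence $w_n$ is decreasing and $c_nw_nw_{n+1}=1$. It follows that $1/c_n\le w_n^2\le1/c_{n-1}$ for $n\ge2$, so $w_n=1/n+O(n^{-2})$.

For any sequence $b$, the variables $u_n=b_n/w_n$, with $u_0=0$, satisfy
$$w_n(Ab)_n=u_{n-1}-u_{n+1},\qquad\Pi_n=u_nu_{n+1}.\tag{7}$$

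In this section $\langle\cdot,\cdot\rangle$ is the inner product of $L^2=L^2(0,1)$. The inclusion $Y\subset\ell^2$ is bounded. So is $J:Y\to L^2$, because $\|x^{2n-1}\|_{L^2}\le n^{-1/2}$. By Abel's theorem, the series $H_0=Jf$ converges uniformly on $[-1,1]$.

**Step 1. Eigenvectors are moment sequences.** On odd smooth functions on $[-1,1]$, let
$$L\phi=\tfrac14\big((1-x^4)\phi'\big)'-\tfrac12x^2\phi.$$
Integration by parts shows that $L$ is symmetric and negative definite on these functions. Also
$$Lx^{2n-1}=c_{n-1}x^{2n-3}-c_nx^{2n+1}.\tag{8}$$

Let $M$ be the integral operator on $L^2$ with kernel
$$M(x,y)=\frac{xy}{1+x^2y^2}=\sum(-1)^{n-1}(xy)^{2n-1}.$$
It is compact and self-adjoint, and its range consists of odd functions smooth on $[-1,1]$. It is injective because odd polynomials are dense in $L^2$. By (8), for $|x|,|y|<1$,
$$L_xM(x,y)=\sum(-1)^nc_n\big(x^{2n-1}y^{2n+1}+x^{2n+1}y^{2n-1}\big)=L_yM(x,y).$$
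Thus $L$ commutes with $M$ on odd smooth functions. Diagonalising $L$ on each finite-dimensional eigenspace of $M$ gives an orthonormal basis $(\phi_k)$ of $L^2$, made of odd smooth functions, with
$$M\phi_k=\mu_k\phi_k,\qquad L\phi_k=-\lambda_k\phi_k,\qquad\mu_k\ne0,\quad\lambda_k>0.$$

The first equation says that $\phi_k=Jq^k$, where
$$q_n^k=\mu_k^{-1}\int_0^1x^{2n-1}\phi_k(x)\,dx.\tag{9}$$
Since $\phi_k$ is continuous at $1$, we get $nq_n^k\to\phi_k(1)/(2\mu_k)$. So $q^k\in Y$. By (8) and the symmetry of $L$, we also have $Aq^k=-\lambda_kq^k$.

**Step 2. Bounds.** For $\lambda\ge0$, let $V(\lambda)$ solve $AV=-\lambda V$ with $V_1=1$. In the variables (7) this reads $u_{n+1}=u_{n-1}+\lambda w_n^2u_n$. By induction,
$$u_{2j+1}\ge\frac1{w_1},\qquad0\le u_n\le\frac1{w_1}\prod_{i\ge1}(1+\lambda w_i^2)\le K_\varepsilon e^{\varepsilon\lambda}\tag{10}$$
for every $\varepsilon>0$. For the last inequality, split off finitely many factors and use $\sum w_i^2<\infty$.

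We have $q^k=\gamma_kV(\lambda_k)$, where $\gamma_k=\phi_k'(0)$ is nonzero because $\phi_k\neq0$. The lower bound in (10) then gives $\lim_nnq_n^k\ne0$.

By the upper bound, $\lambda\mapsto JV(\lambda)$ is continuous from $[0,\infty)$ into $L^2\setminus\{0\}$. Its values at the $\lambda_k$ are mutually orthogonal. Hence the $\lambda_k$ are distinct and have no finite accumulation point. Order them so that $\lambda_1<\lambda_2<\cdots$.

Integrating $L\phi_k=-\lambda_k\phi_k$ over $[0,1]$ gives $\gamma_k=4\lambda_k\langle\phi_k,1\rangle-2\langle\phi_k,x^2\rangle$. By Bessel's inequality,
$$\sum_k(\gamma_k/\lambda_k)^2<\infty.\tag{11}$$

**Step 3. Dissipation.** For $t>0$ define
$$b(t)=\sum_kh_ke^{-\lambda_kt}q^k,\qquad h_k=\langle H_0,\phi_k\rangle.\tag{12}$$
By (10), (11) and Cauchy–Schwarz,
$$\sum_k|h_ke^{-\lambda_kt}|\,\|q^k\|_Y\le K_\varepsilon\|H_0\|_{L^2}\qquad(\operatorname{Re}t\ge\varepsilon).\tag{13}$$
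So $b$ is an analytic $Y$-valued solution for $t>0$, and $Jb(t)=\sum h_ke^{-\lambda_kt}\phi_k\to H_0$ in $L^2$ as $t\downarrow0$. In particular $C$ is analytic. Letting $N\to\infty$ in (2) gives $\frac12\frac d{dt}\|b\|^2=-C^2$.

If $f\ne0$, let $j$ be the first index with $h_j\ne0$. Then $e^{\lambda_jt}b(t)\to h_jq^j$ in $Y$ as $t\to\infty$. Hence $b$ decays exponentially and $C(t)\ne0$ for large $t$. Being analytic, $C$ has finitely many zeros in $[\varepsilon,\infty)$. This proves (ii) for the solution (12). It remains to prove (i).

**Step 4. Uniqueness.** Let $\tilde b$ be any solution in the class of (i), and write $q=q^k$. By (5),
$$\frac d{dt}[\tilde b,q]_N=-\lambda_k[\tilde b,q]_N+(-1)^Nc_N(\tilde b_{N+1}q_N-\tilde b_Nq_{N+1}).$$
The last term is bounded uniformly in $N$ on compact subintervals of $(0,\infty)$. It tends to $0$ because $n\tilde b_n$ and $nq_n$ converge.

Integrate in time and let $N\to\infty$. This shows that $\langle J\tilde b,\phi_k\rangle$, which equals $\mu_k[\tilde b,q]$ by (9), is a constant times $e^{-\lambda_kt}$. The constant is $h_k$, so $\tilde b$ is given by (12).

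**Step 5. The pulse.** We construct a solution $p$ with $p(0)=\delta_1$ such that, for each $j\ge0$,
$$p_n^{(j)}(t)=C_j(t)/n+O(n^{-2})\quad\text{uniformly in }t\ge0,\qquad C_j\text{ bounded}.\tag{14}$$

Keep the first $N$ equations and close them by setting $u_{N+1}=u_N$. Then $\Pi_N=u_N^2\ge0$, so every solution $v$ of this finite system has nonincreasing norm. Its variables $u_n=v_n/w_n$ satisfy
$$|u_n-u_m|\le\sum_{n<i\le N}w_i|\dot v_i|\qquad(0\le n\le m\le N).$$
To see this, use (7) to go up from $n$ in steps of two. If $m$ has the other parity, cross between $N$ and $N+1$ and come down to $m$.

Taking $n=0$ gives $|v_m|\le w_m\|w\|\|\dot v\|$. Apply this to the solution $\dot v$ and substitute back:
$$|u_n-u_m|\le\|w\|\|\ddot v\|\sum_{i>n}w_i^2\le\frac{K\|\ddot v\|}{n+1}.$$

Now start the finite system at $\delta_1$. For $N>j$, the $j$th derivative of this solution is itself a solution, of norm at most $\|A^j\delta_1\|$. By Arzelà–Ascoli, along a subsequence $N\to\infty$, every derivative of every coordinate converges locally uniformly. The limit $p$ solves (1). The last inequality, applied to the $j$th derivative, passes to the limit and gives (14).

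By (14) and dominated convergence, $p$ and its derivatives lie in the class of (i). So Step 4 gives
$$p(t)=\sum_k\mu_kq_1^ke^{-\lambda_kt}q^k\qquad(t>0).$$

**Step 6. Initial values.** If $f$ is finitely supported, then $h_k=\mu_k[f,q^k]$. Comparing (12) with the last formula gives
$$b_1(t)=[f,p(t)]\qquad(t>0).$$
This extends to general $f$ by truncating $f$ and using (13).

The sequence $f$ is bounded, and $\sum(-1)^nf_n/n$ converges by Abel's test. By (14), the series $[f,p(t)]$ and all its termwise derivatives therefore converge uniformly on $[0,\infty)$. By Lemma 4, the solution with this first mode has datum $f$ and agrees with $b$ for $t>0$.

**Step 7. Formula (4).** The generator of $X$ is $L+x^2/2$, so Itô's formula gives (4) when $H_0=\phi_k$. Both sides of (4) are continuous in $H_0$ for the uniform norm, the left side by (13). It therefore suffices to show that the $\phi_k$ span a uniformly dense subspace of the odd continuous functions.

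Suppose a finite signed measure $\nu$ on $(0,1]$ annihilates every $\phi_k$. Then $\int M(x,\cdot)\,d\nu(x)$ is orthogonal to every $\phi_k$, so it vanishes. All odd moments of $\nu$ are then zero, and $\nu=0$ by Weierstrass's theorem. Hahn–Banach gives the density. ∎

## 5. Proof of Theorem 3

In the first model, $|p_n|+|\dot p_n|\le Kne^{-t}$. In the second, (12)–(14) give $|p_n|+|\dot p_n|\le Ke^{-\lambda_1t}/n$.

The contribution of a transient datum vanishes as $T\to\infty$. For constant forcing, the Duhamel term tends to $\int_0^\infty p\,dt$. For white noise it converges almost surely, by integration by parts and $W(s)=o(|s|)$. The Itô isometry gives $Q_{nm}=\int_0^\infty p_np_m\,dt$. Integrating (2) for $p$ over $(0,\infty)$ gives
$$\mathbb E\,\Pi_N=c_NQ_{N,N+1}=\tfrac12.\tag{15}$$

*First model.* The substitution $y=\tanh t$ gives
$$a_n^*=\int_0^1\frac{y^{n-1}\,dy}{\sqrt{1-y^2}}=I(n),\qquad Q_{nm}=\int_0^1y^{n+m-2}\,dy=\frac1{n+m-1}.$$
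Wallis's identity and monotonicity give $I(n)\sim\sqrt{\pi/(2n)}$.

*Second model.* Integrating $\dot p=Ap$ gives $Aa^*=-\delta_1$, and $a^*\in Y$ by dominated convergence. By (7), $a_n^*/w_n$ equals $w_1$ for even $n$ and is constant for odd $n$. Since it converges, $a^*=w_1w$.

Dominated convergence also gives $nmQ_{nm}\to\int_0^\infty C_0^2\,dt$. By (15), this limit is $\frac12$.

*The stationary law.* The unforced solution
$$v(t)=\int_0^\infty\dot p(t+s)W(-s)\,ds$$
has datum $a^{**}(0)$. In the first model, $|v_n(t)|\le Kne^{-t}$ with $K$ almost surely finite, so this datum is transient.

In the second model, $\dot p_n-C_1/n$ is both $O(n^{-2})$ and $O(e^{-\lambda_1t}/n)$, hence $O(n^{-3/2}e^{-\lambda_1t/2})$. Thus $v_n(0)=\text{const}/n+O(n^{-3/2})$, and Theorem 2 shows that this datum is transient too.

So the law of $a^{**}(0)$ is a stationary law carried by transient data. The forced solution from any transient datum converges to it in law, so there is no other. ∎

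*Forcing another mode.* For the second model, [1] also forces a general mode $m$. The solution with datum $\delta_m$ is a finite combination of derivatives of $p$, since the $A^j\delta_1$ span the finitely supported sequences. The proof above applies with this solution in place of $p$, and (15) holds for $N\ge m$. Again $Q_{nn}\sim1/(2n^2)$. By (7), $na_n^*$ tends to $w_m$ for odd $m$ and to $0$ for even $m$.

The eigenfunction series for the steady states in [1] follow by integrating (12) termwise. This is allowed because $H_0$ is then a polynomial, so $(\lambda_k^jh_k)_k\in\ell^2$ for every $j$. Since $V_n(\lambda)$ is a polynomial in $\lambda$, (11) gives $\sum_k|h_kq_n^k|<\infty$.

## 6. Why the printed statements need correction

This section is not used in the proofs.

1. **Uniqueness needs a class of solutions.** By Lemma 4, $a_1=e^{-1/t}$ gives a nonzero solution with zero datum in either model. The class in Theorem 1 is the one in which the generating function converges near $0$ locally uniformly in time, as the uniqueness argument of [1] tacitly assumes. Likewise, $a_1\equiv1$ gives a constant solution that can be added to any steady state.

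2. **A radial limit does not suffice in Theorem 1(iii).** Take $U(t)=e^{-2t}\sin(e^{3t})$. Then $G_0(z)=(1-z^2)^{-1/2}U(-\operatorname{artanh}z)$ is analytic in the unit disc and has radial limit $0$ at $-1$. Yet $a_2=-U'$ is unbounded. The proof in [1] uses the sectorial limit.

3. **Coefficient asymptotics cannot replace analyticity at a singularity.** In §5.1 of [1], the condition $a_n(0)\sim Kn^{\alpha-1}$ is offered as an alternative hypothesis that implies decay in time. The solution $a_n=(2n-1)e^{-3t}+(-1)^ne^t$ refutes this. We keep the analytic hypothesis used in the proofs there. For real data, conjugation symmetry forces the single singularity on the circle to be at $\pm1$, as in Theorem 1(iv).

4. **The zeros of $C$ can accumulate at $0$,** although [1] asserts that they are finite in number. Give the data of Theorem 2 the complete norm $\sup_N|\sum_{n\le N}(-1)^nf_n|$. Finitely supported data are dense, and $q^1$ belongs to this space by (9) and dominated convergence. Write $C_f$ for the function $C$ with datum $f$.

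   By Abel summation and (13), each set $\{f:\pm C_f\ge0\text{ on }(0,1/j)\}$ is closed. If one had interior, it would contain $f+\eta q^1$ for some finitely supported $f$ and all small $\eta$ of both signs. This is impossible, because $C_f(0+)=0$ by (14), while $C_{q^1}(0+)\ne0$. By Baire's theorem, for generic data $C$ changes sign infinitely often near $0$.

5. **Constants.** In the first model, $a_1^*=\pi/2$ and $a_n^*\sim\sqrt{\pi/(2n)}$ correct the values printed in [1]. In the second, the positivity of $\lim na_n^*$ asserted there holds exactly when the forced mode is odd.
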